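\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hl}{\Big(\frac{\log x}{2}\Big)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HS}{HS}

\begin{document}

\title{Spectral asymptotics on BGD domains without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a p.c.f. self-similar set with a regular harmonic structure and a self-similar measure, and let $\Omega\subset K$ be an open set with graph-directed boundary. Gu and Qiu found a second term for the eigenvalue counting function of $\Omega$ when all cells of $K$ have the same time scale. We obtain the boundary term for arbitrary weights, lattice or not, and prove that its Dirichlet coefficient has strictly negative mean. The Weyl term must then be replaced by a bulk term built from the spectrum of $K$. For lattice weights we give a complete expansion, with a bounded or polylogarithmic remainder. For the Sierpi\'nski gasket with one side removed, we show that the periodic Dirichlet coefficient is non-constant and vanishes on exactly one interval in each period. This proves one part of a conjecture of Qiu and disproves the other.
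\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

By Weyl's law, the number of Dirichlet eigenvalues below $x$ of a bounded open set in $\R^n$ is asymptotic to a multiple of $x^{n/2}$. The Weyl-Berry conjecture, as modified by Lapidus \cite{La}, predicts a negative second term determined by the Minkowski dimension and content of the boundary. It is true on the line \cite{LP1} and false in higher dimensions \cite{LP2}, even for Jordan domains \cite{En}. For certain self-similar boundaries, a second term can still be found by renewal theory \cite{LV}.

One can ask the same question when the membrane is itself a fractal. Let $K$ be a post-critically finite (p.c.f.) self-similar set with resistance weights $r_k$ and measure weights $\mu_k$, $1\le k\le N$. Put $\gamma_k=\sqrt{r_k\mu_k}$ and define $d_S$ by $\sum_k\gamma_k^{d_S}=1$. Kigami and Lapidus \cite{KL} proved that the Dirichlet and Neumann counting functions $\rho_D,\rho_N$ of $K$ are asymptotic to
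\[
W(x)=G\hl x^{d_S/2},
\]
where $G$ is periodic or constant. Kigami \cite{K98} estimated the remainder in the periodic case.

Qiu \cite{Q} described the spectrum of $SG\setminus L$, the Sierpi\'nski gasket without its bottom line. On numerical evidence he conjectured that
\begin{equation}\label{conj}
\rho_D^{SG\setminus L}(x)=W(x)+G_D\hl x^{\frac{\log2}{\log5}}+o\big(x^{\frac{\log2}{\log5}}\big),
\end{equation}
where $G_D$ is periodic, bounded, non-constant and bounded away from zero; see \cite[Conjecture 8.2]{Q} and \cite[Section 6.1]{GQ2}.

The closest earlier work is that of Gu and Qiu \cite{GQ2} on the boundary graph-directed (BGD) domains introduced in \cite{GQ1}. They assume the \emph{homogeneity} condition $\gamma_1=\dots=\gamma_N$. For a strongly connected graph and $*=D$ or $N$, they prove
\begin{equation}\label{GQ}
\rho^\Omega_*(x)=\nu(\Omega)W(x)+\kappa(\partial\Omega)G_*\hl x^{d/2}+o(x^{d/2}).
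\end{equation}
Here $\nu,\kappa$ are reference measures, $d>0$ is an exponent of the boundary, and $G_*$ is bounded and periodic. For other graphs a factor $(\log x)^m$ may appear. Their theorem does not say whether $G_*$ is non-zero. For $SG\setminus L$ they obtain \eqref{conj} with a bounded remainder and with $G_D\le0$, $G_D\not\equiv0$. They leave open whether $G_D$ is non-constant and whether it is bounded away from zero.

In this paper we remove the homogeneity condition. Formula \eqref{GQ} is then false in general, since the interior of $\Omega$ can produce jumps of order $x^{d_S/2}/\log x$ (Section \ref{sec63}). The correct statement uses a bulk term $B^\Omega$, given explicitly by the spectra of $K$ in \eqref{bulk}. For all weights and all BGD domains with $d>0$, we prove in Theorem \ref{main} that
\begin{equation}\label{intro}
\rho^\Omega_*(x)=B^\Omega(x)+\Big(G_*\hl+o(1)\Big)x^{d/2}(\log x)^m,
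\end{equation}
and that the mean values of the coefficients satisfy
\[
\langle G_D\rangle<0,\qquad \langle G_D\rangle<\langle G_N\rangle .
\]
For a strongly connected graph, $m=0$, and $G_*$ is periodic or constant according to the arithmetic of the weights along the boundary. If $\Omega$ is dense in $K$, then $B^\Omega$ is simply $\rho_N$. The same results hold with the integral over $\Omega$ of the spectral function of $K$ as the bulk term, the remainder being small in mean. We also recover \eqref{GQ} whenever the remainder on $K$ is smaller by a power than the boundary term.

When the numbers $\log\gamma_k$ are commensurable, Theorem \ref{lattice} gives every term of $\rho_*^\Omega$ that grows like a power of $x$. In particular, the error in \eqref{GQ} always has a power saving, determined by the second largest modulus of an eigenvalue of the incidence matrix. Examples show that these further terms do occur, and that no power saving is possible for general weights.

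We then settle the two open parts of Qiu's conjecture (Theorem \ref{gasket}). The function $G_D$ in \eqref{conj} is non-constant, but it is \emph{not} bounded away from zero: its zero set is exactly one interval of positive length in each period. The Neumann coefficient is both non-constant and bounded away from zero. We also construct a homogeneous example in which a BGD domain with $d>0$ is isospectral to an open cell with two boundary points (Theorem \ref{iso}). Thus, for a domain that is not dense, the Dirichlet coefficient in the normalization \eqref{GQ} can vanish identically, whereas the one in \eqref{intro} cannot.

Our starting point is the combination of bracketing and renewal theory in \cite{KL,HN,GQ2}. For the partition function, sharp remainder estimates and expansions with signed boundary terms were obtained by Kajino \cite{Ka1,Ka2}, under heat kernel or symmetry assumptions. Our proof of non-vanishing needs neither. Two questions remain open here: whether the spectral function version of \eqref{intro} holds pointwise for domains that are not dense, and whether $G_D$ in \eqref{intro} is non-constant in every lattice case.

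\medskip

Sections \ref{sec2} and \ref{sec3} contain the background on Dirichlet forms and BGD domains. Section \ref{sec4} treats arbitrary weights, and Section \ref{sec5} treats lattice weights. Section \ref{sec6} contains the gasket and the other examples. The renewal theory that we need is in the appendix, Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

We refer to \cite{K} for the standard facts in this section. Let $K$ be a connected p.c.f. self-similar set, with injective contractions $F_1,\dots,F_N:K\to K$ and boundary $V_0$. For a word $w=w_1\cdots w_n$, write $F_w=F_{w_1}\circ\dots\circ F_{w_n}$ and $K_w=F_w(K)$. Put $V_n=\bigcup_{|w|=n}F_w(V_0)$. A cell $K_w$ meets the other cells of its level only in $F_w(V_0)$. The points of $V_0$ have finitely many addresses, which form the post-critical set.

Fix a regular harmonic structure with weights $r_k\in(0,1)$. Its form $(\E,\F)$ satisfies $\F\subset C(K)$ and
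\[
\E[u]=\sum_{k=1}^Nr_k^{-1}\E[u\circ F_k].
\]
Put $\F_0=\{u\in\F:u|_{V_0}=0\}$. Fix also a self-similar probability measure $\mu$ with weights $\mu_k>0$. We write $r_w,\mu_w,\gamma_w$ for products along $w$, and $\ell_w=-\log\gamma_w$. Since $\sum_kr_k\mu_k<1$, we have $d_S<2$. Let $\nu$ be the self-similar measure with weights $\gamma_k^{d_S}$. Neither $\mu$ nor $\nu$ has atoms.

We use the forms of \cite[Section 4]{GQ2} on an open set $U\subset K$. The energy $\E_U[u]$ is the sum of the energies of $u$ on the maximal cells contained in $U$. The Neumann form domain is
\[
\F_U=\{u\in C(U)\cap L^2(U,\mu):\E_U[u]<\infty\}.
\]
The Dirichlet form domain $\F_{U,0}$ is the closure of the compactly supported elements of $\F_U$. Extension by zero identifies it with $\{u\in\F:u=0\text{ on }K\setminus U\}$. Indeed, convergence in $\F$ implies uniform convergence, and any such $u$ is the limit of its truncations $u-((-\varepsilon)\vee u)\wedge\varepsilon$.

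For a form domain $\HH$ with discrete spectrum, let $\rho(x;\HH)$ count its eigenvalues in $[0,x]$ with multiplicity. Set
\[
\rho_D^U=\rho(\cdot\,;\F_{U,0}),\quad \rho_N^U=\rho(\cdot\,;\F_U),\quad \rho_D=\rho(\cdot\,;\F_0),\quad\rho_N=\rho(\cdot\,;\F).
\]
Note that $\rho_D^K=\rho_N^K=\rho_N$. We count zero eigenvalues, which changes the functions of \cite{GQ2} only by constants. If $\HH'\subset\HH$ is closed and has codimension at most $q$, then by the min-max principle
\begin{equation}\label{minmax}
0\le\rho(x;\HH)-\rho(x;\HH')\le q.
\end{equation}

\begin{theorem}[Kigami-Lapidus \cite{KL}, Kigami \cite{K98}]\label{KL}
There is a bounded positive function $G$, having every $\ell_k$ as a period, such that $W(x)=G(\frac12\log x)x^{d_S/2}$ satisfies $\rho_*(x)=W(x)+o(x^{d_S/2})$ for $*=D,N$. If the $\ell_k$ generate a dense subgroup of $\R$, then $G$ is constant. If all $\gamma_k$ are equal, then $\rho_*(x)=W(x)+O(1)$.
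\end{theorem}

In particular, $W(\gamma_k^2x)=\gamma_k^{d_S}W(x)$, and $W(x)=\lim_n\gamma_1^{nd_S}\rho_D(\gamma_1^{-2n}x)$ is non-decreasing.

In the examples we need the following standard exact form of \eqref{minmax}. Let $V$ be a finite set such that the evaluation map $\HH\to\R^V$ is bounded and onto, and let $\HH_V$ be its kernel. Write $Q_x$ for the energy form minus $x$ times the $L^2$ inner product. If $x$ is not an eigenvalue of $\HH_V$, then by the Fredholm alternative each $\xi\in\R^V$ has a unique extension $u_\xi\in\HH$ that is $Q_x$-orthogonal to $\HH_V$. The \emph{Schur matrix} of $\HH$ on $V$ is the symmetric matrix defined by $\xi^TM(x)\xi=Q_x[u_\xi]$. It is meromorphic in $x$, with poles only at eigenvalues of $\HH_V$. We write $\ind$ for the number of negative eigenvalues.

\begin{lemma}\label{schur}
If $x$ is an eigenvalue of neither $\HH$ nor $\HH_V$, then
\[
\rho(x;\HH)=\rho(x;\HH_V)+\ind M(x).
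\]
\end{lemma}

\begin{proof}
The two counting functions are the negative indices of $Q_x$ on $\HH$ and $\HH_V$. The decomposition $\HH=\HH_V\oplus\{u_\xi:\xi\in\R^V\}$ is $Q_x$-orthogonal, so the indices add.
\end{proof}

\section{Boundary graph-directed domains}\label{sec3}

We call an open set $\Omega\ne\emptyset,K$ a \emph{BGD domain} if there are only finitely many distinct sets $F_w^{-1}(\Omega)$. This is the weaker of the two conditions in \cite[Section 3]{GQ2}, so it covers all the BGD domains considered there. We do not require connectedness. List the sets $F_w^{-1}(\Omega)$ other than $\emptyset$ and $K$ as $\Omega_1=\Omega,\Omega_2,\dots,\Omega_P$.

\emph{In statements about the Neumann problem, we assume that each $\F_{\Omega_i}$ has discrete spectrum.} This holds if the $\Omega_i$ are connected; see \cite[Section 4]{GQ2}.

Draw an edge from $i$ to $j$, with label $k$ and length $\ell_k$, whenever $F_k^{-1}(\Omega_i)=\Omega_j$. The paths starting at $i$ are then the words $w$ for which $K_w$ meets both $\Omega_i$ and its complement. As $K$ is connected, every vertex has an outgoing edge. Define the matrix
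\begin{equation}\label{As}
A(s)_{ij}=\sum_{k:\,F_k^{-1}(\Omega_i)=\Omega_j}\gamma_k^s ,
\end{equation}
and let $\Psi$ denote spectral radius. The function $\Psi(A(s))$ is continuous and strictly decreasing, and $\Psi(A(0))\ge1$. For large $n$ every $\Omega_i$ contains an $n$-cell, so all row sums of $A(d_S)^n$ are less than $1$. Hence there is a unique $d\in[0,d_S)$ with
\[
\Psi(A(d))=1.
\]
The same argument shows that the total $\nu$- or $\mu$-measure of the cells given by paths of $n$ edges tends to zero. Therefore $\nu(\partial\Omega)=\mu(\partial\Omega)=0$.

A \emph{class} is a strongly connected component of the graph, possibly a single vertex without a loop. A class is \emph{basic} if its diagonal block in $A(d)$ has spectral radius $1$. Let $m+1$ be the largest number of basic classes visited by one path. A basic class is \emph{lattice with span $T$} if the lengths of its cycles generate $T\Z$, and \emph{non-lattice} if they generate a dense subgroup of $\R$.

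We now define two bulk terms for an open set $U$. Let $\mathcal X(U)$ be the set of words $w$ such that $K_w$ is disjoint from $U$ and no proper prefix of $w$ has this property. Let $\{\varphi_n\}$ be an orthonormal basis of Neumann eigenfunctions of $K$, with eigenvalues $\lambda_n$. Put
\begin{equation}\label{bulk}
B^U(x)=\rho_N(x)-\sum_{w\in\mathcal X(U)}\rho_D(\gamma_w^2x),\qquad
\Theta^U(x)=\sum_{\lambda_n\le x}\int_U\varphi_n^2\,d\mu .
\end{equation}
Both sums have finitely many non-zero terms. The first function counts the eigenvalues of $K$ less those of the cells outside $U$. The second is the integral of the spectral function of $K$ over $U$; its analogue in $\R^n$ is exactly the Weyl term. By dominated convergence, $B^\Omega(x)=\nu(\Omega)W(x)+o(x^{d_S/2})$. If $\Omega$ is dense in $K$, then $B^\Omega=\Theta^\Omega=\rho_N$.

\section{Weyl-Berry asymptotics: arbitrary weights}\label{sec4}

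Write $\langle g\rangle=\lim_{R\to\infty}R^{-1}\int_0^Rg(t)\,dt$. Our main result is as follows.

\begin{theorem}\label{main}
Let $\Omega$ be a BGD domain with $d>0$, and let $*=D$ or $N$.

\smallskip
\noindent{\rm(1)} There is a finite sum $G_*$ of bounded periodic functions such that, as $x\to+\infty$,
\begin{equation}\label{eqmain}
\rho_*^\Omega(x)=B^\Omega(x)+G_*\hl x^{d/2}(\log x)^m+o\big(x^{d/2}(\log x)^m\big).
\end{equation}
Moreover, $\langle G_D\rangle<0$ and $\langle G_D\rangle<\langle G_N\rangle$.

\smallskip
\noindent{\rm(2)} The same holds with $\Theta^\Omega$ in place of $B^\Omega$, in the following sense. The new coefficients $G_*$ are finite sums of locally integrable periodic functions, they satisfy both inequalities in {\rm(1)}, and the remainder $\mathcal R$ satisfies
\[
\frac1X\int_X^{2X}|\mathcal R(x)|\,dx=o\big(X^{d/2}(\log X)^m\big).
\]

\noindent{\rm(3)} Suppose that $\rho_D(x)=W(x)+O(x^{\sigma/2})$ for some $\sigma\in[0,d)$. Then \eqref{eqmain} holds with $\nu(\Omega)W(x)$ in place of $B^\Omega(x)$, for coefficients of the type in {\rm(1)} with $\langle G_D\rangle<\langle G_N\rangle$. If $\Omega$ is dense, they can be taken to be those of {\rm(1)}.

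\smallskip
\noindent{\rm(4)} In each case, $G_*$ is constant if all basic classes are non-lattice. Suppose that the graph is strongly connected. Let $\mathbf b>0$ satisfy $A(d)\mathbf b=\mathbf b$, and let $\tau_i$ be the length of a path from $i$ to $1$. Then $m=0$, and the coefficient for $\Omega_i$ is $b_iG_*^0(t-\tau_i)$, where $G_*^0$ does not depend on $i$. It is $T$-periodic if the graph is lattice with span $T$, and constant otherwise.
\end{theorem}

Under homogeneity the hypothesis of (3) holds with $\sigma=0$. Parts (3) and (4) then give \eqref{GQ}, with $\kappa(\partial\Omega_i)=b_i$.

We need two lemmas. For a family of functions $Y^U$ indexed by open sets, define its \emph{defect} at $U$ to be
\[
Y^U(x)-\sum_{k=1}^NY^{F_k^{-1}(U)}(\gamma_k^2x).
\]
The assertion on $\rho_*$ below is the bracketing argument of \cite{KL,GQ2}.

\begin{lemma}\label{defect}
At $U=K,\Omega_1,\dots,\Omega_P$, the defects of $\rho_*^U$ and $B^U$ are bounded. The defect $\epsilon$ of $\Theta^U$ satisfies $\int_X^{2X}|\epsilon(x)|\,dx\le CX\log X$ for $X\ge2$.
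\end{lemma}

\begin{proof}
The map $u\mapsto(u\circ F_k)_k$ embeds $\F_U$ in $\bigoplus_k\F_{F_k^{-1}(U)}$, and likewise for the Dirichlet spaces. Give the $k$-th summand the energy weight $r_k^{-1}$ and the measure weight $\mu_k$. The embedding then preserves both the energy and the $L^2$ norm. Its image contains all tuples vanishing on $V_0$, so it has codimension at most $q=N\#V_0$. Thus \eqref{minmax} bounds the defect of $\rho_*^U$.

For $U\ne\emptyset$, the set $\mathcal X(U)$ consists of the words $kw$ with $w\in\mathcal X(F_k^{-1}(U))$. Hence the defect of $B^U$ equals that of $\rho_N^K$.

Let $H$ and $\widetilde H$ be the operators in $L^2(K,\mu)$ given by $\F$ and $\bigoplus_k\F$. Let $E_x$ and $\widetilde E_x$ be their spectral projections for $[0,x]$. Then
\[
\epsilon(x)=\tr\big(1_U(E_x-\widetilde E_x)\big).
\]
If $(\widetilde H-\zeta)^{-1}f$ belongs to $\F$, then it equals $(H-\zeta)^{-1}f$. So the difference of the resolvents has rank at most $q$, and its trace norm is at most $q$ times the sum of their operator norms.

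Let $\delta(x)$ be the distance from $x$ to the union of the two spectra, and suppose that $\delta(x)>0$. Integrate the resolvent difference around the square with vertices $\pm x\pm ix$. At the point $x+iy$ the resolvents have norm at most $(\delta(x)^2+y^2)^{-1/2}$. On the other three sides they have norm at most $1/x$. Consequently
\[
|\epsilon(x)|\le\|E_x-\widetilde E_x\|_{\rm tr}\le C\big(1+\log^+(x/\delta(x))\big).
\]
The two spectra have $n\le CX$ points in $[0,4X]$. For $s>0$, the set of $x\in[X,2X]$ with $\log^+(x/\delta(x))>s$ therefore has measure at most $\min\{X,4nXe^{-s}\}$. Integration in $s$ proves the last assertion.
\end{proof}

The second lemma shows that each boundary cell at the critical scale contributes a definite amount to a resolvent trace. Put $\ell_0=\min_k\ell_k$.

\begin{lemma}\label{positive}
Let $d>0$, and let $j$ belong to a basic class. For $t\ge0$ put $\lambda=e^{2t}$ and
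\[
\Lambda(t)=\{w:F_w^{-1}(\Omega)=\Omega_j,\ t-\ell_0<\ell_w\le t\}.
\]
There is $c>0$ such that, for $Y=\Theta^\Omega$, $B^\Omega$ or $\rho_N^\Omega$,
\begin{equation}\label{eqpos}
\int_0^\infty\frac{Y(x)-\rho_D^\Omega(x)}{(x+\lambda)^2}\,dx\ge\frac{c}{\lambda}\,\#\Lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
Give each form domain $\HH$ the norm $\|u\|_\lambda=Q_{-\lambda}[u]^{1/2}$. Let $\HS(\HH,S)$ be the squared Hilbert-Schmidt norm of the restriction map $\HH\to L^2(S,\mu)$. This quantity is additive in $S$ and under orthogonal sums in $\HH$.

Take $\HH=\F$ if $Y=\Theta^\Omega$, and $\HH=\F_\Omega$ if $Y=\rho_N^\Omega$. Let $\HH^\perp$ be the orthogonal complement of $\F_{\Omega,0}$ in $\HH$. Computing with bases of eigenfunctions, we see that the left side of \eqref{eqpos} is
\[
\HS(\HH,\Omega)-\HS(\F_{\Omega,0},\Omega)=\HS(\HH^\perp,\Omega).
\]
The subtracted term is finite because $d_S<2$. The case $Y=B^\Omega$ follows from the case $Y=\Theta^\Omega$. Indeed, the copy of $\F_0$ on $K_w$ is a subspace of $\F$, so
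\[
\int_0^\infty\frac{B^\Omega(x)\,dx}{(x+\lambda)^2}\ge \HS(\F,K)-\sum_{w\in\mathcal X(\Omega)}\HS(\F,K_w)\ge\HS(\F,\Omega).
\]
No word in $\Lambda(t)$ is a prefix of another. It therefore suffices to find, for each $w\in\Lambda(t)$, a unit vector $u_w\in\HH^\perp$ with
\begin{equation}\label{mass}
\|u_w\|^2_{L^2(\Omega\cap K_w)}\ge c/\lambda .
\end{equation}

Since $d>0$, the class of $j$ is not a single cycle. So infinitely many infinite paths start at $j$, and each is an address of a point of $\partial\Omega_j$. Hence there is $p\in\partial\Omega_j\setminus V_0$. Choose $\phi\in\F_0$ with $\phi(p)=1$. Then $\phi|_{\Omega_j}\notin\F_{\Omega_j,0}$, so some bounded functional $\Phi$ on $\F_{\Omega_j}$ vanishes on $\F_{\Omega_j,0}$ and has $\Phi(\phi|_{\Omega_j})=1$. The Hilbert space $\F_{\Omega_j}$ embeds injectively in $L^2$, so the functionals given by $L^2$ functions are dense in its dual. Thus for each $\varepsilon>0$,
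\[
|\Phi(u)|\le\varepsilon\,\E_{\Omega_j}[u]^{1/2}+C_\varepsilon\|u\|_{L^2(\Omega_j)} .
\]

For $w\in\Lambda(t)$, define $\Phi_w(u)=r_w^{-1/2}\Phi(u\circ F_w|_{\Omega_j})$ on $\HH$. This functional vanishes on $\F_{\Omega,0}$. Since $1\le\gamma_w^2\lambda\le e^{2\ell_0}$, scaling gives
\begin{equation}\label{Phi}
|\Phi_w(u)|\le\varepsilon\|u\|_\lambda+C_\varepsilon\sqrt\lambda\,\|u\|_{L^2(\Omega\cap K_w)}.
\end{equation}
Extend $r_w^{1/2}\phi\circ F_w^{-1}$ by zero, and restrict it to $\Omega$ if $\HH=\F_\Omega$. The resulting function $\phi_w\in\HH$ has $\Phi_w(\phi_w)=1$ and $\|\phi_w\|_\lambda^2\le\E[\phi]+e^{2\ell_0}\|\phi\|_{L^2}^2$. Hence $\|\Phi_w\|\ge c_0>0$, uniformly in $t$ and $w$.

Let $u_w$ be the normalized Riesz representative of $\Phi_w$. It lies in $\HH^\perp$ and satisfies $\Phi_w(u_w)\ge c_0$. Now \eqref{Phi} with $\varepsilon=c_0/2$ gives \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
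Let $\xi^U$ be $\rho_*^U-B^U$, $\rho_*^U-\Theta^U$ or $\rho_*^U-\nu(U)W$ in cases (1), (2) or (3), respectively. The functions $\xi^\emptyset$ and $\xi^K$ are bounded in the first two cases and are $O(x^{\sigma/2})$ in the third. Also, $\nu(U)W$ has defect zero, by the self-similarity of $\nu$. Put
\begin{equation}\label{meas}
\mathsf A_{ij}=\sum_{k:\,F_k^{-1}(\Omega_i)=\Omega_j}\gamma_k^d\,\delta_{\ell_k},\qquad \mathsf U=\sum_{n\ge0}\mathsf A^{*n},
\end{equation}
where $\delta_\ell$ is the unit mass at $\ell$. Define
\[
f_i(t)=e^{-dt}\xi^{\Omega_i}(e^{2t})1_{[0,\infty)}(t),\qquad \mathbf z=\mathbf f-\mathsf A*\mathbf f .
\]
Then $\mathbf z$ is locally Riemann integrable and vanishes for $t<0$, and iteration gives $\mathbf f=\mathsf U*\mathbf z$. By Lemma \ref{defect}, $\mathbf z$ decays exponentially in cases (1) and (3), and is integrable in case (2). Proposition \ref{renewal}(a)--(c) now gives the three expansions and part (4). For dense $\Omega$, the bulk terms in (1) and (3) differ by $O(x^{\sigma/2})$.

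It remains to prove the strict inequalities. Take $Y$ as in Lemma \ref{positive} and $j$ as in Proposition \ref{renewal}(d). Put $g(t)=e^{-dt}(Y-\rho_D^\Omega)(e^{2t})$. By the expansions just proved,
\[
R^{-m-1}\int_0^Rg(t+s)\,dt\longrightarrow \frac{2^m\beta}{m+1}\qquad(R\to\infty)
\]
for every $s$. Here $\beta=-\langle G_D\rangle$ if $Y$ is the bulk term, and $\beta=\langle G_N\rangle-\langle G_D\rangle$ if $Y=\rho_N^\Omega$. For $R\ge1$, the left side is bounded in absolute value by $C(1+|s|)^{m+1}(1+e^{-ds})$.

The substitution $x=e^{2(t+s)}$ turns \eqref{eqpos} into
\[
\int_\R g(t+s)\frac{2e^{(2+d)s}}{(1+e^{2s})^2}\,ds\ge ce^{-dt}\#\Lambda(t)\ge c'\,\mathsf U_{1j}\big((t-\ell_0,t]\big).
\]
Integrate over $t\in[0,R]$ and divide by $R^{m+1}$. The right side has a positive lower limit, by Proposition \ref{renewal}(d). Since $d<2$, dominated convergence shows that the left side tends to a positive multiple of $\beta$. Hence $\beta>0$.
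\end{proof}

\section{Weyl-Berry asymptotics: lattice weights}\label{sec5}

In this section all $\ell_k$ are integer multiples of some $T>0$. Put $\Omega_0=K$, and let $\widehat A(s)$ be the matrix \eqref{As} with indices $0\le i,j\le P$ and $s\in\mathbb C$. It is block triangular, and
\[
\det(I-\widehat A(s))=\Big(1-\sum_k\gamma_k^s\Big)\det(I-A(s)).
\]
The matrix $(I-\widehat A(s))^{-1}$ is rational in $e^{-sT}$. Let $\mathcal Z$ be the finite set of its poles with $\operatorname{Re}s>0$ and $-\pi/T<\operatorname{Im}s\le\pi/T$. Let $q_\omega$ be the order of the pole $\omega$. Let $q$ be the largest order of a pole on the imaginary axis, with $q=0$ if there is none. The next theorem extends the remainder estimate of \cite{K98} for $K$.

\begin{theorem}\label{lattice}
For every BGD domain $\Omega$ and $*=D$ or $N$, there are bounded complex-valued $T$-periodic functions $G_{*,\omega,l}$ such that
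\[
\rho^\Omega_*(x)=\sum_{\omega\in\mathcal Z}\sum_{l=0}^{q_\omega-1}G_{*,\omega,l}\hl x^{\omega/2}(\log x)^l+O\big((\log x)^q\big).
\]
If $\omega$ is a simple pole with $\operatorname{Re}\omega>d$, then its coefficient is $Z_\Omega(\omega)$ times the corresponding coefficient of $\rho_N$. Here $Z_\Omega(s)=\sum\gamma_w^s$, summed over the maximal cells $K_w\subset\Omega$. In particular, the term for $\omega=d_S$ is $\nu(\Omega)W(x)$.
\end{theorem}

\begin{proof}
For $\theta\in[0,T)$ and $\zeta=e^{-sT}$, consider the vector of power series
\[
\mathbf N_\theta(\zeta)=\sum_{n\ge0}\big(\rho_*^{\Omega_i}(e^{2(\theta+nT)})\big)_{i=0}^P\,\zeta^n .
\]
By Lemma \ref{defect}, $(I-\widehat A(s))\mathbf N_\theta(\zeta)=\sum_{k\ge0}\mathbf e_k(\theta)\zeta^k$, with $\mathbf e_k(\theta)$ bounded uniformly in $k$ and $\theta$. Expand $(I-\widehat A(s))^{-1}$ in partial fractions in $\zeta$. The polynomial part contributes $O(1)$ to the $n$-th coefficient of $\mathbf N_\theta$. A term $C(1-y\zeta)^{-l}$, with $C$ a matrix and $y=e^{\omega T}$, contributes
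\[
C\sum_{k=0}^n\binom{n-k+l-1}{l-1}y^{n-k}\mathbf e_k(\theta).
\]
This is $O(1)$ if $|y|<1$, and $O(n^l)$ if $|y|=1$.

If $|y|>1$, regard the binomial coefficient as a polynomial in $n-k$ and extend the sum to all $k\ge0$. This changes it by $O(1)$. The result is $y^n$ times a polynomial in $n$ of degree less than $l$, whose coefficients are bounded functions of $\theta$. Substituting $\theta+nT=\frac12\log x$ gives the expansion.

For $\operatorname{Re}s>d$, the matrix $(I-A(s))^{-1}=\sum_nA(s)^n$ is holomorphic. So only column $0$ of $(I-\widehat A(s))^{-1}$ has poles there. Its entries in rows $0$ and $1$ are $(1-\sum_k\gamma_k^s)^{-1}$ and $Z_\Omega(s)(1-\sum_k\gamma_k^s)^{-1}$. Together with $Z_\Omega(d_S)=\nu(\Omega)$, this proves the remaining assertions, provided that $T$ generates the same group as the $\ell_k$. We always choose $T$ in this way, so that $d_S$ is the only point of $\mathcal Z$ with real part $d_S$.
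\end{proof}

\begin{corollary}\label{remainder}
Suppose that all $\gamma_k$ equal $e^{-T}$, and that $A=A(0)$ is irreducible with $\Psi(A)>1$. Let $\psi$ be the largest modulus less than $\Psi(A)$ of an eigenvalue of $A$, with $\psi=0$ if there is none. Let $p$ be the largest size of a Jordan block for an eigenvalue of modulus $\psi$. Then the error $o(x^{d/2})$ in \eqref{GQ} can be replaced by
\[
\begin{cases}
O(1)&\text{if }\psi<1,\\
O\big((\log x)^p\big)&\text{if }\psi=1,\\
O\big(x^{\frac{\log\psi}{2T}}(\log x)^{p-1}\big)&\text{if }\psi>1.
\end{cases}
\]
\end{corollary}

\begin{proof}
Here $\widehat A(s)=e^{-sT}\widehat A(0)$. Since $\Psi(A)<N$, the Jordan form of $\widehat A(0)$ consists of that of $A$ and the simple eigenvalue $N$. By the Perron-Frobenius theorem, the eigenvalues of modulus $\Psi(A)$ are simple and equal $\Psi(A)$ times roots of unity. Their terms in Theorem \ref{lattice} thus add up to a periodic function times $x^{d/2}$, which must be the second term of \eqref{GQ}. The remaining terms satisfy the stated bound.
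\end{proof}

\section{Examples}\label{sec6}

\subsection{Example: Sierpi\'nski gasket}\label{sec61}

Let $K=SG$, with vertices $p_1,p_2,p_3$, weights $r_k=3/5$ and $\mu_k=1/3$, and unit conductances on $V_0$. Let $L=\overline{p_1p_2}$ and $\Omega=K\setminus L$. Then $F_1^{-1}(\Omega)=F_2^{-1}(\Omega)=\Omega$ and $F_3^{-1}(\Omega)=K$. As already shown in \cite[Section 6.1]{GQ2},
\[
\rho_*^\Omega(x)=W(x)+G_*\hl x^{\frac{\log2}{\log5}}+O(1),
\]
where $G_*$ has period $\frac12\log5$. For $0\le s\le6$ put
\[
X(s)=\frac32\lim_{n\to\infty}5^n\phi^{\circ n}(s),\qquad\phi(s)=\frac{5-\sqrt{25-4s}}2 .
\]
This increasing function is familiar from spectral decimation \cite{FS}. It satisfies $X(s(5-s))=5X(s)$ for $0\le s\le2$. In particular, $[X(2),X(6))$ is one multiplicative period.

\begin{theorem}\label{gasket}
{\rm(1)} There is $\alpha\in[X(2),X(3))$ such that
\[
G_D\hl=0\quad\Longleftrightarrow\quad x\in\bigcup_{k\in\Z}5^k[\alpha,X(3)).
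\]
Elsewhere $G_D$ is negative, and it has a jump at $\frac12\log X(3)$. Thus $G_D$ is non-constant and is not bounded away from zero.

{\rm(2)} The function $G_N$ is non-constant, and $\inf G_N>0$.
\end{theorem}

The proof counts eigenvalues exactly by Lemma \ref{schur}. The recursion for $z$ below is the decimation of \cite{FS}. The one for $v$ is a form of the recursion for primitive eigenfunctions in \cite{Q}.

By symmetry, the Schur matrix $M(x)$ of $\F$ on $V_0$ has off-diagonal entries $-h$ and diagonal entries $ah$, where $a=2-z/2$ and $h,z$ are meromorphic in $x$. We have $h(0)=1$. The entries of $M(x)$ add up to $-x+O(x^2)$, so $z(x)=\frac23x+O(x^2)$.

The Schur matrix on $V_1$ at $5x$ is assembled from three copies of $\frac53M(x)$. Its block on $V_1\setminus V_0$ has the simple eigenvalue $\frac53h(2-z)$ and the double eigenvalue $\frac53h(5-z)$. Eliminating this block shows that $M(5x)$ acts as $\frac53h(a-\frac4{2-z})$ on constants and as $\frac53h(a-\frac1{5-z})$ on their complement. Hence
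\begin{equation}\label{zh}
z(5x)=z(5-z),\qquad h(5x)=\frac53\,\frac{6-z}{(2-z)(5-z)}\,h .
\end{equation}
Here and below, functions without an argument are evaluated at $x$, and $z(5-z)$ is a product. It follows that $z$ increases from $0$ to $6$ on $[0,X(6)]$, with inverse $X$, and that $0<h<\infty$ on $[0,X(6))$.

Let $y$ be the scalar Schur matrix of $\F_{\Omega,0}$ on $\{p_3\}$, and put $v=y/h+a-1$. Let $n(x)$ be the counting function of $\{u\in\F_{\Omega,0}:u(p_3)=0\}$. The Schur matrix of $\F_{\Omega,0}$ on $F_3(V_0)$ at $5x$ is $\frac53(M+\operatorname{diag}(y,y,0))$. Its upper left $2\times2$ block has eigenvalues $\frac53hv$ and $\frac53h(v+2)$, and elimination gives $y(5x)=\frac53h(a-2/v)$. By \eqref{zh}, this can be written in either of the forms
\begin{align}
v(5x)+z(5x)&=3+\frac2{6-z}\Big(4-z-\frac{(2-z)(5-z)}v\Big),\label{va}\\
v(5x)+2&=\frac{2-z}{6-z}\Big(z^2-9z+19-\frac{2(5-z)}v\Big).\label{vb}
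\end{align}
Outside a countable set of $x$, Lemma \ref{schur} gives
\begin{equation}\label{counts}
\begin{aligned}
\rho_D(5x)&=3\rho_D(x)+e(x),& e&=1_{\{h(2-z)<0\}}+2\cdot1_{\{h(5-z)<0\}},\\
n(5x)&=2n(x)+\rho_D(x)+e'(x),\quad& e'&=1_{\{hv<0\}}+1_{\{h(v+2)<0\}}.
\end{aligned}
\end{equation}
Inclusion of the form domains gives $\delta:=\rho_D-n\ge0$. Since $e=0$ on $(0,X(2))$, we have $\rho_D=n=0$ on $[0,X(6))$. In particular, $v$ is continuous on that interval. From now on a subscript $k\in\Z$ denotes evaluation at $5^kx$.

\begin{lemma}\label{vbounds}
Let $X(2)\le x<X(6)$. Then $v_0>-2$. If $z_0<4.35$, then $v_0>-1$. If $z_0=3$, then $0<v_0<5/9$.
\end{lemma}

\begin{proof}
We first show that, on $[0,X(2))$,
\begin{equation}\label{trap}
3+\frac4{(3-z)(6-z)}\le v(5x)+z(5x)\le3+\frac2{4-z}.
\end{equation}
At $x=0$, equation \eqref{va} has the solutions $1$ and $10/3$. Since $y(0)>0$, we have $v(0)=10/3$, so $3\le v+z\le4$ near $0$. For $0\le z<2$, the right side of \eqref{va} increases with $v>0$. Its values at $v=3-z$ and $v=4-z$ are the two bounds in \eqref{trap}, and both lie in $[3,4]$. Induction over scales proves \eqref{trap}.

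Now let $X(2)\le x<X(6)$. By \eqref{trap}, $v_{-1}>3+\frac29-2>\frac65$. So at $z=z_{-1}$ the bracket in \eqref{vb} exceeds $(2-z)(\frac{16}3-z)>0$, and $v_0>-2$.

We always have $v_0+z_0>3$. If $z_0>4$, then $z_{-1}>1$, and \eqref{trap} gives $v_0+z_0>3.4$. This proves the second assertion and the lower bound in the third.

Finally, let $z_0=3$. Then $z_{-1}=\frac{5-\sqrt{13}}2>\frac23$ and $z_{-2}<1$, so $v_{-1}<3$ by \eqref{trap}. For $z=z_{-1}$ we have $(2-z)(5-z)=7-2z$. Hence \eqref{va} gives $v_0<\frac{2(5-z)}{3(6-z)}<\frac59$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gasket}(1)]
By \eqref{counts},
\begin{equation}\label{delta}
\delta_{k+1}=2\delta_k+e_k-e_k',\qquad 0\le e_k\le3,\quad0\le e_k'\le2 .
\end{equation}
Since $\delta$ is right-continuous, $|\delta(5x)-2\delta(x)|\le3$ for every $x$. So $\Xi(x)=\lim_k2^{-k}\delta(5^kx)$ exists uniformly, is right-continuous, and differs from $\delta$ by at most $3$. It follows that
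\[
\Xi(x)=-G_D\hl x^{\frac{\log2}{\log5}} .
\]
Take $x\in(X(2),X(6))$, so that $\delta_0=0$ and $h_0>0$. By right-continuity we may ignore a countable set of $x$. We thus assume that \eqref{counts} holds at every $5^kx$, that no $z_k$ is an integer, and that all $h_k$, $v_k$, $v_k+2$ are finite and non-zero.

\smallskip
\emph{Case 1: $2<z_0<3$.} By \eqref{zh}, $z_1>6$ and $h_1<0$, while $z_k<0$ and $h_k>0$ for $k\ge2$. Thus $e_0=1$ and $e_k=0$ for $k\ge1$. So $\rho_D(5^kx)=3^{k-1}$ for $k\ge1$, and $\Xi$ is non-increasing on $[X(2),X(3))$.

At $z_0=3$, equation \eqref{vb} reads $v_1=\frac13(4/v_0-7)$. This is positive, because $0<v_0<\frac59<\frac47$. By continuity, $v_0>0$ and $v_1>0$ when $z_0$ is slightly less than $3$. Then $e_0'=0$ and $e_1'=2$, so $\delta_1=1$ and $\delta_2=0$. As $0\le\delta_{k+1}\le2\delta_k$ for $k\ge1$, we get $\Xi(x)=0$. Hence the zeros of $\Xi$ in $[X(2),X(3))$ form a non-empty interval $[\alpha,X(3))$.

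\smallskip
In the remaining cases we show that $\delta_k\ge3$ for some $k\le6$. Since $\delta_{k+1}-2\ge2(\delta_k-2)$, this gives $\Xi\ge2^{-6}$ on $[X(3),X(6))$, which completes the proof.

\smallskip
\emph{Case 2: $5<z_0<6$.} Here $e_0=3$, and $e_0'\le1$ by Lemma \ref{vbounds}. So $\delta_1\ge2$. Also $z_k<0$ and $h_k>0$ for $k\ge1$. If $v_1>0$, then $e_1'=0$ and $\delta_2\ge4$. If $v_1<0$, then $v_2>0$ by \eqref{va}. In that case $\delta_2\ge2$ and $e_2'=0$, so $\delta_3\ge4$.

\smallskip
\emph{Case 3: $3<z_0<5$.} We first make three observations about an index $k$ with $h_k<0$.

(A) \emph{If $z_k\in(2,3)\cup(5,6)$, then $\delta_{k+4}\ge3$.} By \eqref{zh}, $h_l<0$ and $z_l<0$ for all $l\ge k+2$. For these $l$ we have $e_l=3$, so $\delta_{l+1}\ge2\delta_l+1$.

(B) \emph{If $z_k\in(3,5)$, $v_k\notin[-2,0]$ and $\delta_{k+1}\ge2$, then $\delta_{k+2}\ge3$.} Here $h_{k+1}>0$. If $z_k<4$, then $z_{k+1}>4$ and $e_{k+1}\ge1$. If $z_k>4$, then $-2/v_k<1$ shows that the bracket in \eqref{vb} is less than $(z_k-4)(z_k-6)<0$. Hence $v_{k+1}>-2$ and $e'_{k+1}\le1$. In both cases \eqref{delta} gives the claim.

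(C) \emph{If $z_k\in(0,6)$ and $\delta_k\ge1$, then $\delta_{k+4}\ge3$.} If $z_k<2$, then $e_k=3$ and $\delta_{k+1}\ge3$. If $z_k\in(3,5)$, then $e_k=2$ and $\delta_{k+1}\ge4-e_k'$. This suffices unless $e_k'=2$, in which case $v_k>0$ and (B) applies. The other values of $z_k$ are covered by (A).

In the present case, $h_1<0$ and $z_1\in(0,6)$. If $z_1\in(2,3)\cup(5,6)$, apply (A). If $z_1<2$, then $e_1=3$, so $\delta_2\ge1$, and (C) applies with $k=2$.

There remains $z_1\in(3,5)$, which forces $z_0<\frac{5+\sqrt{13}}2<4.35$. If $v_0>0$, then $\delta_1=1$ and (C) applies with $k=1$. Otherwise $-1<v_0<0$ by Lemma \ref{vbounds}. The bracket in \eqref{vb} then exceeds $z_0^2-11z_0+29>0$, so $v_1<-2$. Thus $e_1'=0$ and $e_1=2$, which gives $\delta_2\ge2$. Now (B) applies with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gasket}(2)]
Define $v^N,n^N$ from $\F_\Omega$, and $v^K,n^K$ from $\F$, just as $v,n$ were defined from $\F_{\Omega,0}$. Since $\Omega$ is connected, $v^N$ is analytic near $0$. It satisfies \eqref{va} and $v^N(0)=1$. Eliminating $p_1,p_2$ from $M$ gives
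\[
v^K=3-z-\frac4{2-z},
\]
and substitution shows that $v^K$ also satisfies \eqref{va}, with $v^K(0)=1$. If $v^N-v^K$ had a zero of finite order $l$ at $0$, then \eqref{va} would give $5^l=10/3$. Hence $v^N=v^K$.

Cut $K$ at the midpoint of $L$, allowing two values there, and impose $u(p_3)=0$. Let $n^c$ be the resulting counting function. As in \eqref{counts},
\[
n^N(5x)=2n^N(x)+\rho_D(x)+e''(x),\qquad n^c(5x)=2n^K(x)+\rho_D(x)+e''(x),
\]
with the same $e''$ because $v^N=v^K$. So $\delta^N=n^N-n^K$ satisfies $\delta^N(5x)=2\delta^N(x)+\chi(x)$, where $\chi(x)=n^c(5x)-n^K(5x)\in\{0,1\}$. Since $\delta^N$ vanishes near $0$,
\[
\Xi^N(x):=G_N\hl x^{\frac{\log2}{\log5}}=\sum_{k\in\Z}2^{-k-1}\chi(5^kx).
\]

To find $\chi$, compare the two level-one Schur matrices at $5x$, using the reflection that fixes $p_3$. They agree on even vectors. On odd vectors, use as coordinates the values at the cut point, at $p_1$ and at $F_1(p_3)$. The matrix of the cut problem is then a positive multiple of
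\[
h\begin{pmatrix}a&-1&-1\\-1&a&-1\\-1&-1&2a+1\end{pmatrix}.
\]
For the uncut problem, the first row and column are deleted. The quotient of the two determinants is a positive multiple of $h(a+1)(2a-3)/(2a-1)$. Therefore, outside a countable set,
\[
\chi=1\quad\Longleftrightarrow\quad (6-z)(1-z)(3-z)h<0 .
\]
On $(X(1),X(3))$ this gives $\chi_0=1$. On $(X(3),X(4))$ we have $h_1<0$ and $4<z_1<6$, so $\chi_1=1$. Hence $\Xi^N\ge\frac14$ on the full period $[X(1),X(4))$.

On $(X(5),X(6))$ we have $\chi_{-1}=1$ and $\chi_k=0$ for all other $k$. So $\Xi^N=1$ on this interval, and $G_N$ is not constant.
\end{proof}

\subsection{Example: a boundary that cannot be heard}\label{sec62}

In Theorem \ref{main}(3), the inequality $\langle G_D\rangle<0$ can fail if $\Omega$ is not dense. As in \cite{LP2}, our example is a disjoint union of scaled copies of one open set.

\begin{theorem}\label{iso}
There are a p.c.f. self-similar set $K$ with all $\gamma_k$ equal, and a BGD domain $\Omega\subset K$ with $d>0$, such that $\Omega$ has the same Dirichlet spectrum as the interior of a $1$-cell with two boundary points. Moreover, $\rho_D^\Omega(x)=\nu(\Omega)W(x)+O(1)$.
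\end{theorem}

\begin{proof}
Take a path of six edges, and replace each of the two middle edges by three parallel edges. Number the ten edges from left to right. Repeatedly replace every edge by a copy of this graph, with edge length $6^{-n}$ at step $n$. The completion $K$ of the union of the vertex sets is a p.c.f. self-similar set. It has ten similitudes of ratio $1/6$, and $V_0$ consists of the two ends.

Let $a=(\sqrt5-1)/2$, so that $a+a^2=1$. Give the edges the conductances
\[
c_1=c_{10}=1,\qquad c_2=c_9=a,\qquad c_3=\dots=c_8=a^2/3 .
\]
Their sum is $4$, and the resistance between the ends is $4/a^2$. Thus $r_k=a^2/(4c_k)\le3/4$ defines a regular harmonic structure. With $\mu_k=c_k/4$, all $\gamma_k$ equal $\gamma=a/4$. By symmetry, the Schur matrix on $V_0$ has the form $\left(\begin{smallmatrix}g&-h\\-h&g\end{smallmatrix}\right)$.

Consider a chain of cells of one level, with Dirichlet conditions at its ends. Let its conductances be proportional to $(\kappa_0,\dots,\kappa_n)$, where those of parallel cells are added. Its Schur matrix on the $n$ inner vertices is congruent to $gI-hJ$, evaluated at the rescaled spectral parameter. Here $J$ is symmetric and tridiagonal, with zero diagonal and
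\[
J_{l,l+1}^2=\frac{\kappa_l^2}{(\kappa_{l-1}+\kappa_l)(\kappa_l+\kappa_{l+1})}.
\]
Using $a+a^2=1$, we obtain the following table.
\[
\begin{array}{c|c|c}
\text{chain}&J_{l,l+1}^2&\det(tI-J)\\ \hline
(1,a,a^2,a^2,a,1)&a^3,\ a^2/2,\ a^2/2,\ a^3&t(t^2-a)(t^2-a^3)\\
(a,1,a,a^2)&a^2,\ a^3&t(t^2-a)\\
(a^2,a,1)&a^3&t^2-a^3
\end{array}
\]
The first chain is $K$ at level one. The other two occur at level two, as
\[
K_{1,9}\cup K_{1,10}\cup K_{2,1}\cup K_{2,2}\qquad\text{and}\qquad K_{9,9}\cup K_{9,10}\cup K_{10,1}.
\]
Let $U$ be the union of these two chains without their four ends. This set is open. The first polynomial in the table is the product of the other two. So Lemma \ref{schur} gives, with the same index $e$ in both formulas,
\[
\rho_D(x)=10\rho_D(\gamma^2x)+e(\gamma^2x),\qquad\rho_D^U(x)=7\rho_D(\gamma^4x)+e(\gamma^4x)
\]
outside a countable set. By right-continuity, $\rho_D^U(x)=\rho_D(\gamma^2x)-3\rho_D(\gamma^4x)$ for all $x$.

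Let $\Omega$ be the disjoint union of the open sets $F_w(U)$ over all words $w$ in the letters $3,4,5$, including the empty word. Then $F_k^{-1}(\Omega)=\Omega$ for $k=3,4,5$. Every other set $F_w^{-1}(\Omega)$ is one of the finitely many sets $F_{w'}^{-1}(U)$, which have finite boundaries. So $\Omega$ is a BGD domain with $\gamma^{-d}=3$. A telescoping sum gives
\[
\rho_D^\Omega(x)=\sum_{n\ge0}3^n\rho_D^U(\gamma^{2n}x)=\rho_D(\gamma^2x),
\]
which is the Dirichlet counting function of the interior of $K_2$. Finally, $\nu(\Omega)=\frac7{100}\sum_n(\frac3{10})^n=\frac1{10}$, and $\rho_D(\gamma^2x)=\frac1{10}W(x)+O(1)$ by Theorem \ref{KL}.
\end{proof}

\subsection{Example: Vicsek set and interval}\label{sec63}

These examples show that three features of Theorems \ref{main} and \ref{lattice} cannot be avoided.

\medskip
{\bf1.} \emph{The Weyl term cannot replace the bulk term in general.} Let $K$ be the Vicsek set with its symmetric harmonic structure, $r_k=1/3$. Give the four corner cells equal mass, chosen so that $\ell_1/\ell_5$ is irrational, where $K_5$ is the central cell. Then $W$ is continuous.

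We use localized eigenfunctions, as in \cite{BK}. Take a Neumann eigenfunction that is odd under reflection in the diagonal through $K_1$. Copy it to $K_1$ and extend it by zero. The result is a Neumann eigenfunction that belongs to $\F_0$. Its copy on any cell contained in $\Omega$ is an eigenfunction of $\Omega$ for both boundary conditions.

For $|w|=n$, the numbers $\gamma_w$ take $n+1$ values, and $\sum\gamma_w^{d_S}=1$. Some value $\gamma$ therefore occurs at least $\gamma^{-d_S}/(n+1)$ times. Applying this inside a fixed cell of $\Omega$, we find eigenvalues $x\to\infty$ of multiplicity at least $cx^{d_S/2}/\log x$. So for no BGD domain in $K$ is $\rho_*^\Omega-\nu(\Omega)W$ of order $O(x^{\sigma/2})$ with $\sigma<d_S$.

\medskip
{\bf2.} \emph{There is no power saving in \eqref{eqmain} for general weights.} Divide $[0,1]$, with the usual Laplacian, into three cells with $\ell_1/\ell_3$ irrational. Let $\Omega$ be the complement of the attractor of $\{F_1,F_3\}$. Then $\gamma_1^d+\gamma_3^d=1$, $m=0$, $B^\Omega(x)=\sqrt x/\pi+O(1)$, and $G_D$ is constant. Counting the components of equal length as above gives eigenvalues $x\to\infty$ of multiplicity at least $cx^{d/2}/\log x$. Hence the remainder is not $o(x^{d/2}/\log x)$.

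\medskip
{\bf3.} \emph{The lower terms in Theorem \ref{lattice} do occur.} Divide $[0,1]$ into nine equal cells, and define non-empty compact sets by
\[
C=F_1C\cup F_3C\cup F_5C\cup F_9C',\qquad C'=F_1C'\cup F_3C'\cup F_6C'\cup F_9C.
\]
Their complements $\Omega,\Omega'$ form a basic class whose incidence matrix has eigenvalues $4$ and $2$. The function $\Delta(y)=(\rho_D^\Omega-\rho_D^{\Omega'})(\pi^2y^2)$ satisfies
\[
\Delta(9y)=2\Delta(y)+\lfloor y\rfloor+\lfloor3y\rfloor-2\lfloor2y\rfloor .
\]
Thus $\Delta(y)=O(y^{\log2/\log9})$, and $\Delta(9^n/3)=2^{n-1}$ for $n\ge1$. So the eigenvalue $2$ gives a non-zero third term for at least one of the two domains.

\section{Appendix: Vector-valued renewal theorems}\label{sec7}

Let $\mathsf A$ and $\mathsf U$ be as in \eqref{meas}. All inputs $z$ below vanish on $(-\infty,0)$ and are locally Riemann integrable. Such a function is \emph{directly Riemann integrable} (d.R.i.) if $\sum_n\sup_{[n,n+1]}|z|<\infty$.

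For a class $J$, let $\mathsf U^J=\sum_n\mathsf A_J^{*n}$, where $\mathsf A_J$ is the diagonal block. If $J$ is not basic, the entries of $\mathsf U^J$ are finite measures. If $J$ is basic, let $\mathbf b,\mathbf v$ be positive right and left eigenvectors of its block in $A(d)$, normalized by $\sum_{i,j\in J}v_ib_j\int t\,d\mathsf A_{ij}(t)=1$. Let $\tau_i$ be the length of a path from $i\in J$ to a fixed vertex of $J$. We use the following form of \cite[Theorems 4.2 and 4.3]{LWC}; see also \cite[Section 7]{GQ2}.

\begin{theorem}[Lau-Wang-Chu]\label{LWC}
Let $J$ be basic, let $i,j\in J$, and let $z$ be d.R.i. As $t\to+\infty$,
\[
\mathsf U^J_{ij}*z(t)=o(1)+
\begin{cases}
b_iv_j\int_\R z(s)\,ds&\text{if $J$ is non-lattice},\\[2pt]
Tb_iv_j\sum_{n\in\Z}z(t-\tau_i+\tau_j+nT)&\text{if $J$ is lattice with span $T$}.
\end{cases}
\]
\end{theorem}

Renewal theorems for reducible systems are given in \cite{LWC,HN}. We prove the version that we need, which allows incommensurable spans and inputs that are only integrable.

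\begin{proposition}\label{renewal}
Let $\mathbf f=\mathsf U*\mathbf z$.

{\rm(a)} If $\mathbf z$ is d.R.i., then $f_1(t)=t^m(\Pi(t)+o(1))$, where $\Pi$ is a finite sum of bounded periodic functions.

{\rm(b)} If $\mathbf z$ is integrable, then $\int_t^{t+1}|s^{-m}f_1(s)-\Pi(s)|\,ds\to0$, where $\Pi$ is a finite sum of locally integrable periodic functions.

{\rm(c)} In both cases, $\Pi$ is constant if all basic classes are non-lattice. If the graph is strongly connected, the limit function for $f_i$ is the sum over $j$ of the expressions in Theorem \ref{LWC}, with $z=z_j$.

{\rm(d)} For some $j$ in a basic class, $\mathsf U_{1j}([0,t])\ge ct^{m+1}$ for all large $t$, with $c>0$.
\end{proposition}

\begin{proof}
Group the paths from $1$ to $j$ according to the edges that they use between different classes. This writes $\mathsf U_{1j}$ as a finite sum of measures
\begin{equation}\label{product}
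\eta*\mathsf U_1*\dots*\mathsf U_p,\qquad 0\le p\le m+1 .
\end{equation}
Here $\eta$ is a non-zero finite positive measure with locally finite support in $[0,\infty)$. Each $\mathsf U_l$ is an entry of $\mathsf U^J$ for a basic class $J$.

By Theorem \ref{LWC}, $\mathsf U_l([t,t+1])\le C$, and $\mathsf U_l([0,t])\ge ct$ for large $t$. So \eqref{product} gives mass at most $C(1+t)^m$ to $[t,t+1]$, and at least $ct^p$ to $[0,t]$ for large $t$. Every vertex is accessible from $1$, so $p=m+1$ occurs for some $j$ in a basic class. This proves (d).

Let $z$ be d.R.i. Then $\eta*z$ is d.R.i., and in particular tends to zero. We claim that for $p\ge1$ the convolution of $z$ with \eqref{product} is $t^{p-1}(\Pi_p(t)+o(1))$. Here $\Pi_p$ is bounded and locally Riemann integrable. It is constant if the class of $\mathsf U_p$ is non-lattice, and otherwise has the span of that class as a period.

For $p=1$ this is Theorem \ref{LWC}. Suppose that the claim holds for $p$. Call the convolution $g$, let $S$ be a period of $\Pi_p$, and put $g_0=\Pi_p1_{[0,S)}$. Then
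\[
g(t)=\sum_{n\ge0}(nS)^{p-1}g_0(t-nS)+o(t^{p-1}).
\]
Theorem \ref{LWC} gives $\mathsf U_{p+1}*g_0=Q+o(1)$, with $Q$ periodic or constant. Therefore
\[
\mathsf U_{p+1}*g(t)=\sum_{0\le nS\le t}(nS)^{p-1}Q(t-nS)+o(t^p).
\]
The averages $M^{-1}\sum_{n<M}Q(t-nS)$ converge uniformly in $t$ to a function $\overline Q$. If $S$ is commensurable with the period of $Q$, then $\overline Q$ is a finite average of translates of $Q$. Otherwise $\overline Q$ is the mean of $Q$, by Weyl's equidistribution theorem for Riemann integrable functions. Summation by parts proves the claim for $p+1$, with $\Pi_{p+1}=\overline Q/(pS)$. Adding the terms with $p=m+1$ gives (a), and also (c) for d.R.i. inputs.

Finally, let $\mathsf V$ be one of the measures \eqref{product}. The bound on the mass of unit intervals gives
\[
\limsup_{t\to\infty}\ t^{-m}\int_t^{t+1}|\mathsf V*z(s)|\,ds\le C\|z\|_{L^1}.
\]
If $z$ is integrable, its truncations $z1_{[0,n]}$ are d.R.i. and converge to $z$ in $L^1$. For fixed $\mathsf V$, their limit functions have a common period. By the last estimate, these functions form a Cauchy sequence in $L^1$ over one period. The same estimate allows passage to the limit, which proves (b) and the rest of (c).
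\end{proof}

\end{document}
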